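\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CP}{{\mathbb{C}}P}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\h}{{\cal H}}
\newcommand{\X}{{\cal X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\title{The thermodynamic limit of the space of\\ holomorphic maps from $S^2$ to $\CP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\h_d$ be the space of degree $d$ holomorphic maps $S^2\ra\CP^k$. The
normalized volume form of its $L^2$ metric is the Gibbs measure of a classical
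gas of $d$ sigma model lumps. Earlier work determined the total volume, and
with it the equation of state. Here the measure itself is shown to have a
thermodynamic limit, for every $k\geq1$: as $d\ra\infty$ at fixed density, it
converges to the law of a random holomorphic map $\C\ra\CP^k$ which does not
depend on the metric of $S^2$. The limit is invariant under the motions of the
plane and under $U(k+1)$, and its correlations decay exponentially. No charge
is lost through collapse of lumps, and the large scale fluctuations of the
charge are those of an ideal gas of particles of charge $1/(k+1)$. The proof
identifies the Gibbs measure with the law of a rational curve interpolating
independent random data, so the same results hold for random rational
interpolation.
\end{abstract}

\section{Introduction}
\label{intro}

Let $S^2$ carry any smooth Riemannian metric, give $\CP^k$ the Fubini-Study
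metric of holomorphic sectional curvature $4$, and let $\h_d$ be the space of
holomorphic maps $\phi:S^2\ra\CP^k$ of degree $d\geq1$. These are the
configurations of least energy of $d$ lumps in the $\CP^k$ model. We write
$$
n=k+1,\qquad N=\dim_\C\h_d=nd+k.
$$
The kinetic energy of the model defines the $L^2$ metric
$\|\dot\phi\|^2=\int_{S^2}|\dot\phi|^2$ on $\h_d$. In Manton's statistical
mechanics of solitons \cite{man}, a gas of $d$ lumps is described by the Gibbs
distribution for geodesic motion in this metric. Once the momenta have been
integrated out, what remains, at any temperature $T$, is the normalized
Riemannian volume of $\h_d$. We denote this probability measure by $\PP_d$.

Baptista \cite{bap} conjectured a formula for the normalizing constant, which
on a sphere of area $A$ reads ${\rm Vol}(\h_d)=(\pi A)^N/N!$. Speight
\cite{spe} verified it for $d=1$ on the round sphere, and pointed out that it
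gives the pressure $ndT/A$ of an ideal gas of $nd$ particles. A proof of the
general formula was given by Liu \cite{liu}. Volumes have been used in the same
way to study gases of vortices \cite{man,mannas,romspe}. The total volume does
not, however, answer the basic questions about a gas: whether it has an
infinite volume state, whether that state depends on the container or breaks
a symmetry, and how far its correlations extend. For lumps the answers are far
from evident. The model is scale invariant, a lump has power law tails, and
lumps can shrink to points within finite $L^2$ distance. Nor is there a dilute
regime in which to expand, since all densities are equivalent under scaling.
In this paper we answer these questions.

Scale the metric on $S^2$ to have area $N$. Fix a point and a stereographic
coordinate centred on it, and let $z$ be the positive multiple of this
coordinate for which the area measure has density $1$ at $z=0$ with respect to
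Lebesgue measure $m$. Then $\PP_d$ is a measure on the Polish space $\X$ of
holomorphic maps $\C\ra\CP^k$, with the topology of locally uniform
convergence. The charge (or energy) distribution of $\phi\in\X$ is the measure
$\rho=\rho_\phi=\pi^{-1}|\phi'|^2m$. We write $\rho(\chi)=\int\chi\,d\rho$, and
likewise for other measures. Let $\Phi(z)$ be the orthogonal projector onto
the line $\phi(z)\subset\C^n$. For a bounded open set $U\subset\C$ put
$$
\dist_U(\phi_1,\phi_2)=\|\Phi_1-\Phi_2\|_{L^2(U)}+
\sup\{|\rho_{\phi_1}(\chi)-\rho_{\phi_2}(\chi)|:\chi\in C_c^\infty(U),\
|\nabla\chi|\leq1\}.
$$
An {\em observable on $U$} is a function $F:\X\ra[-1,1]$ which is
$1$-Lipschitz for $\dist_U$. Discs are denoted $D(z,r)$, and $D_r=D(0,r)$.

\medskip
\noindent{\bf Theorem.} {\em For each $k\geq1$ there is a probability measure
$\PP_\infty$ on $\X$ with the following properties.
\begin{itemize}
\item[{\rm(A)}] For every metric on $S^2$ and every base point,
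$\PP_d\ra\PP_\infty$ weakly as $d\ra\infty$. If $F$ is an observable on $D_r$,
$r\geq1$, then
$$
|\E_dF-\E_\infty F|\leq C\,(r+\log d)^3/\sqrt d,
$$
where $C$ is independent of $F$, $r$ and $d$.
\item[{\rm(B)}] $\PP_\infty$ is invariant under translations and rotations of
$\C$ and under $U(n)$. There are $C,c>0$, depending only on $k$, such that if
$F$ and $G$ are observables on discs of radius $r$ whose centres are a distance
$s\geq20r$ apart, then
$$
|\E_\infty(FG)-\E_\infty F\;\E_\infty G|\leq Ce^{-cs}.
$$
\item[{\rm(C)}] $\E_\infty\rho=m/n$. If $\chi\in C_c^\infty(D_1)$ and
$\chi_r(z)=\chi(z/r)$, then under $\PP_\infty$ the variable
$r^{-1}(\rho(\chi_r)-m(\chi_r)/n)$ converges in law, as $r\ra\infty$, to a
centred gaussian of variance $m(\chi^2)/n^2$.
\end{itemize}}

So the lump gas has a finite correlation length, of the order of the spacing
between lumps at most. The variance in (C) is $1/n$ of what independent lumps
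would give. It is that of independent particles of charge $1/n$, which explains
the factor $n$ in the pressure.

The idea that a lump has $n$ fractional constituents goes back to the study of
the instanton gas \cite{ffs,berlus}; see also \cite{colton}, from which we
borrow the word ``parton''. The instanton gas is a different measure on $\h_d$,
weighted by a fluctuation determinant. Another measure, the Fubini-Study volume
of $\CP^N\supset\h_d$, makes the coefficients of $\phi$ independent gaussians,
and has an explicit local limit (see \cite{kabwig}). For the $L^2$ measure we
know of no earlier result on the limiting state or its correlations.

The plan is as follows. Section \ref{form} identifies $\PP_d$ with the law of
the curve which meets $N$ independent random hyperplanes at $N$ independent
random points of $S^2$. In section \ref{charge} we show that the charge follows
these points closely, and deduce that regions where $\phi$ is nearly constant
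are rare. This is used in section \ref{local} to prove that orthogonal
projection onto $T_\phi\h_d$ is exponentially local. In section \ref{stretch}
we detach a disc from the rest of $S^2$ by stretching necks around it; by
locality, this hardly affects what is seen well inside or outside the disc. The
theorem is deduced in section \ref{limit}, and section \ref{genus} comments on
other domains.

\section{The volume form}
\label{form}

We identify $S^2$ with $\C\cup\{\infty\}$, and allow the area measure to be
any absolutely continuous measure $\mu$ of total mass $N$. A map
$\phi\in\h_d$ has the form $[P]$, where $P$ is a vector of $n$ polynomials
with no common zero and of maximal degree $d$. Thus $\h_d$ is Zariski open in
$\CP^N$, and $2\pi\rho=\Delta\log|P|$. The fibre of $E=\phi^*T\CP^k$ at
$z\in\C$ is $\C^n/\C P(z)$, with norm $|[Q]|=|Q\wedge P|/|P|^2$. By the Euler
sequence, $T_\phi\h_d=H^0(E)$ consists of the classes of polynomial vectors of
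degree at most $d$. For unit vectors $e,e'\in\C^n$ the holomorphic section
$$
v(e,e')=[\ip{P,e}e']
$$
has norm at most $1$ everywhere. If $e_0,\ldots,e_k$ is an orthonormal basis
and $v_{ij}=v(e_i,e_j)$, then
\beq\label{frame}
\eta=\sum_{i,j}\ip{\eta,v_{ij}(z)}v_{ij}(z)\qquad\mbox{for all }\eta\in E_z.
\eeq
Let $\omega$ be the k\"ahler form of $\CP^k$ and $\ev_x(\phi)=\phi(x)$. The
$L^2(\mu)$ metric on $\h_d$ has the closed k\"ahler form
$\Omega_\mu=\int\ev_x^*\omega\,d\mu(x)$.

Choose $N$ independent pairs $(x_i,H_i)$, where $x_i$ has law $\mu/N$ and $H_i$
is an independent, uniformly distributed hyperplane in $\CP^k$. We call these
pairs {\em partons}, and put $X=\sum\delta_{x_i}$. We claim that {\em almost
surely there is exactly one $\phi\in\h_d$ with
\beq\label{interp}
\phi(x_i)\in H_i,\qquad i=1,\ldots,N,
\eeq
and its law $\PP_\mu$ is the normalized volume of $\Omega_\mu$.}

Indeed, (\ref{interp}) is a system of $N$ linear equations for the $N+1$
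coefficients of $P$. For fixed distinct $x_i$, it is a Zariski open condition
on the $H_i$ that the system have rank $N$ and its solution lie in $\h_d$. The
condition can be met: assign each coordinate hyperplane to $d$ of the points,
which fixes each component of $P$ up to a constant, and use the other $k$
points to give the ratios of these constants nonzero values. So it holds almost
surely.

To find the law, describe a hyperplane $H$ through $q$ by a unit covector
$\ell$ at $q$, up to phase, which annihilates $T_qH$. When $(q,H)$ varies, $H$
moves in $k-1$ complex directions by turning about $q$, and in the remaining
direction at a rate proportional to $\ell(\dot q)$. By $U(n)$ invariance the
constants involved do not depend on $(q,H)$. Hence, if $\xi_1,\ldots,\xi_N$ is
an orthonormal basis of $H^0(E)\subset L^2(\mu;E)$, the jacobian of
$(\phi,\ell_1,\ldots,\ell_N)\mapsto(H_1,\ldots,H_N)$ is a constant multiple of
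$|\det\ell_i(\xi_j(x_i))|^2$. Let $\nu$ be the measure on pairs $(x,\ell)$
formed from $k\mu$ and the uniform probability on unit covectors. Then
$\xi\mapsto\ell(\xi(x))$ is an isometry of $L^2(\mu;E)$ into $L^2(\nu)$. By
Andr\'eief's identity,
\beq\label{andre}
\int|\det f_j(y_i)|^2\,d\nu(y_1)\cdots d\nu(y_N)=N!\,\det\ip{f_i,f_j},
\eeq
the integral of the jacobian is independent of $\phi$. This proves the claim.
It also shows that the total volume does not depend on $\mu$, and that,
conditionally on $\phi$, the partons have the determinantal law
\beq\label{dpp}
\frac1{N!}\,|\det\ell_i(\xi_j(x_i))|^2\prod_id\nu(x_i,\ell_i).
\eeq

Write $\E_\phi$ for conditional expectation given $\phi$. Expanding the
determinant gives
\beq\label{B}
\E_\phi X=B:=\beta\mu,\qquad\beta(z)=\sum_j|\xi_j(z)|^2.
\eeq
For any section $\sigma$ of $E$ defined at the $x_i$, let $I\sigma\in H^0(E)$
be the almost surely unique solution of
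$\ell_i(I\sigma(x_i))=\ell_i(\sigma(x_i))$. By Cramer's rule and (\ref{andre}),
$\E_\phi|\ip{I\sigma,\xi_1}|^2$ is at most the Gram determinant of
$\sigma,\xi_2,\ldots,\xi_N$, and so at most $\|\sigma\|^2$. This calculation is
due to Ermakov and Zolotukhin \cite{ermzol}. Since $\xi_1$ may be any unit
vector of $H^0(E)$, we may apply it to the vectors representing the components
of evaluation at $z$, and obtain
\beq\label{EZ}
\E_\phi|I\sigma(z)|^2\leq\beta(z)\|\sigma\|^2_{L^2(\mu)}.
\eeq

We will often compare the partons with the Poisson process of intensity $\mu$,
marked by independent uniform hyperplanes. The partons are this process
conditioned to have $N$ points. It follows from Stirling's formula that {\em if
$\mu(U)\leq N/2$, the law of the partons in $U$ is at most an absolute constant
times the Poisson law.} The total variation distance between the two laws is at
most $\mu(U)^2/N$, by Le Cam's inequality \cite{lecam}.

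Finally, in order to integrate by parts on the incomplete manifold $\h_d$, we
need compactly supported Lipschitz functions $\theta_j:\h_d\ra[0,1]$ with
\beq\label{cutoff}
\theta_j\ra1\mbox{ pointwise},\qquad
\sup_\mu\,\E_\mu\|d\theta_j\|^2\ra0\qquad(j\ra\infty),
\eeq
the norm being that defined by $\Omega_\mu$. Let $s_i$ be homogeneous
polynomials of a common degree $b$ cutting out $\CP^N\setminus\h_d$, scaled so
that $f=\log(\sum|s_i(P)|^2/\|P\|^{2b})\leq0$, where $\|P\|$ is the norm of the
vector of coefficients. Then $i\cd\db f\geq-C\omega_{FS}$ on $\h_d$. For
$\theta_j=(1+f/j)^+$, Stokes' theorem gives
$$
\int i\cd\theta_j\wedge\db\theta_j\wedge\Omega_\mu^{N-1}
=-\frac1j\int\theta_j\,i\cd\db f\wedge\Omega_\mu^{N-1}
\leq\frac Cj\int_{\h_d}\omega_{FS}\wedge\Omega_\mu^{N-1}.
$$
By Crofton's formula, the last integral is a constant times the mean number of
isolated solutions in $\h_d$ of $N$ random linear equations. There is at most
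one such solution, so (\ref{cutoff}) holds.

\section{The charge distribution}
\label{charge}

In this section we show that $n\rho$ is close to $X$, and then that $\phi$ is
unlikely to be nearly constant on many squares at once. Fix $\Lambda$, and call
$\mu$ {\em regular on $U$} if its density lies in $[\frac12,2]$ on $U$ and
$\mu(D(y,s))\leq\Lambda s^2$ for all $y\in U$ and $s>0$. From now on $C$ and $c$
denote positive constants which depend only on $k$ and $\Lambda$, unless
indicated otherwise.

Let $\mu$ be regular on $D=D(z_0,r)$, with $r\geq2$, let
$\chi\in C^\infty_c(D_1)$, and put $\chi_r(z)=\chi((z-z_0)/r)$. Our first aim is
the estimate, valid for every $\phi\in\h_d$,
\beq\label{rigid}
\E_\phi|X(\chi_r)-n\rho(\chi_r)|\leq C_\chi\log(r+b),\qquad b=B(D(z_0,2r)).
\eeq
The function $u(z)=\sum_i\log|z-x_i|-n\log|P(z)|$ has
$\Delta u=2\pi(X-n\rho)$. Let $y,z$ be independent uniform points of $D$. As
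$\Delta\chi_r$ has integral zero and size $O(r^{-2})$, it is enough to bound
the mean of $|u(z)-u(y)|$ over $y$, $z$ and the partons. By symmetry in $y$ and
$z$, it is enough to bound the mean of $(u(z)-u(y))^+$.

Given $y$, choose the orthonormal basis of $\C^n$ so that $[e_0]=\phi(y)$, and
put
$$
\sigma_j(z)=\frac{v_{0j}(z)}{(z-y)^2},\qquad j=1,\ldots,k.
$$
Then $(z-y)^2(\sigma_j-I\sigma_j)=[Q_j]$, where $Q_j$ is a polynomial vector of
degree at most $d+2$. The $[Q_j]$ are orthonormal at $y$. At $x_i$ they all lie
in $\ker\ell_i$, so are linearly dependent. Thus the polynomial
$W=\det(P,Q_1,\ldots,Q_k)$, whose degree is at most $N+k$, factors as
$W_0(z)\prod(z-x_i)$ with $\deg W_0\leq k$. Moreover $|W|/|P|^n$, which is the
norm of $[Q_1]\wedge\cdots\wedge[Q_k]$, equals $1$ at $y$. Therefore
\begin{align}
u(z)-u(y)&=\log\frac{|W(z)|}{|P(z)|^n}+\log\frac{|W_0(y)|}{|W_0(z)|}\nonumber\\
&\leq\sum_{j=1}^k\log\big(1+4r^2|I\sigma_j(z)|\big)
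+\sum_{W_0(\zeta)=0}\log\Big(1+\frac{2r}{|z-\zeta|}\Big).\label{uu}
\end{align}
The mean over $z$ of the second sum is at most $4k$. For the first, let
$0<\epsilon\leq1$. Given $\phi$, the probability that some $x_i$ lies within
$\epsilon$ of $y$ is at most $b\epsilon^2$. If none does, $I\sigma_j$ is
unchanged when $\sigma_j$ is replaced by zero on $D(y,\epsilon)$. By regularity
the truncated section has squared norm at most $C\epsilon^{-2}$, and the mean
of $\beta$ over $D$ is at most $b$. So (\ref{EZ}) shows that, for $s\geq1$, the
probability that $|I\sigma_j(z)|>s$ is at most
$b\epsilon^2+Cb\epsilon^{-2}s^{-2}$. This is at most $Cb/s$ when
$\epsilon=s^{-1/2}$. Hence the first sum in (\ref{uu}) has mean at most
$C\log(r+b)$, which proves (\ref{rigid}). Since $\E_\mu B=\mu$, Jensen's
inequality gives also
\beq\label{rigid2}
\E_\mu|X(\chi_r)-n\rho(\chi_r)|\leq C_\chi\log r.
\eeq

Now tile $\C$ by squares of side $L$ with centres in $L\Z^2$. For such a square
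$S$, let $\osc_S(\phi)$ be the distance in $L^2(S)$ from $\Phi$ to the constant
matrices. Call $S$ {\em good} if $\osc_S(\phi)\geq\delta$, and {\em bad}
otherwise. We will show that {\em for each $p>0$ there are $L$ and $\delta>0$,
depending only on $p,k,\Lambda$, such that if $\mu$ is regular on $U$ and
$\mu(U)\leq N/2$, then for any $j$ distinct squares in $U$,
\beq\label{peierls}
\PP_\mu(\mbox{all $j$ squares are bad}\,)\leq Cp^j.
\eeq}

We use the standard theorem on convergence modulo bubbling
\cite[section 4.6]{mcdsal}: a sequence $\phi_j$ of holomorphic maps from a
plane domain to $\CP^k$, with locally bounded charge, has a subsequence which
converges locally uniformly off a discrete set of {\em bubble points}. The limit
$\phi_\infty$ is holomorphic on the whole domain, and $\sup|\phi_j'|\ra\infty$
on each neighbourhood of a bubble point $z_*$. If $H$ is a hyperplane not
containing $\phi_\infty(z_*)$, then $\phi_j$ meets $H$ at points tending to
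$z_*$, by the maximum principle in $\CP^k\setminus H\cong\C^k$. Averaging over
$H$, by Crofton's formula and Fatou's lemma, shows that at least one unit of
charge concentrates at each bubble point.

Fix a nonzero $\chi$ with $0\leq\chi\leq1$, and let $\chi_S$ be $\chi_r$ for
$r=L/4$ and $z_0$ the centre of $S$. Consider a finite configuration of partons
in $S$, at distinct points, such that no $n$ of the hyperplanes meet. Then
$\osc_S$ has a positive lower bound on the holomorphic maps $S\ra\CP^k$ which
satisfy (\ref{interp}) for these partons and have
\beq\label{few}
\rho(\chi_S)\leq X(\chi_S)-n.
\eeq
For otherwise a sequence of such maps would converge in $L^2(S)$ to a constant
$q$, with locally bounded charge on $\{\chi_S>0\}$. At most $k$ of the $H_i$
contain $q$, and every other $x_i$ in $\{\chi_S>0\}$ would be a bubble point.
So along a subsequence $\liminf\rho(\chi_S)\geq X(\chi_S)-k$, contrary to
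(\ref{few}). The argument also applies if the configuration varies and converges
to the given one. So we may take the lower bound to be a lower semicontinuous
function $\delta_S>0$ of the configuration, the same for all squares up to
translation.

Put $f_S=\chi_S+L^{-1}1_S$. By (\ref{B}) and (\ref{rigid}),
$$
n\rho(\chi_S)\leq B(\chi_S)+C\log(L+B(S))\leq B(f_S)+C\log L.
$$
If $B(f_S)\leq\frac65\mu(f_S)$, then $\rho(\chi_S)\leq\frac35\mu(\chi_S)+CL$,
because $n\geq2$. If also $X(\chi_S)\geq\frac45\mu(\chi_S)$, then (\ref{few})
holds for large $L$, since $\mu(\chi_S)\geq cL^2$. Hence a bad square almost
surely satisfies one of
$$
{\rm(i)}\ \ B(f_S)>\tfrac65\mu(f_S),\qquad\quad
{\rm(ii)}\ \ X(\chi_S)<\tfrac45\mu(\chi_S)\ \mbox{ or }\ \delta_S<\delta.
$$
Let $f$ be the sum of the $f_S$ over $i$ distinct squares, so that
$0\leq f\leq2$. By (\ref{B}) and Jensen's inequality,
$$
\E_\mu e^{B(f)/20}\leq\E_\mu e^{X(f)/20}\leq\exp\mu(e^{f/20}-1)
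\leq e^{1.1\mu(f)/20}.
$$
So the probability that all $i$ squares satisfy (i) is at most $e^{-cL^2i}$.
For the Poisson process the events (ii) are independent. The first alternative
in (ii) has probability at most $e^{-cL^2}$. So does the second, for small
$\delta$ independent of $\mu$, because the Poisson law in $S$ is at most
$e^{2L^2}$ times that of intensity $2m$. Among $j$ bad squares at least half
satisfy (i) or at least half satisfy (ii). By Poisson comparison this has
probability at most $C2^j(2e^{-cL^2})^{j/2}$, and (\ref{peierls}) follows on
taking $L$ large.

\section{The locality of the metric}
\label{local}

Let $\Pi$ be the orthogonal projection of $L^2(\mu;E)$ onto $H^0(E)$. In this
section we show that {\em if $\mu$ is regular on $U=\{R<|z|<2R\}$,
$\mu(U)\leq N/2$, and $\mu\leq\Lambda N|z|^{-2}m$, then
\beq\label{decay}
\E_\mu\big\|1_{\{|z|\geq2R\}}\,\Pi\,1_{\{|z|\leq R\}}\big\|\leq CNe^{-cR}.
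\eeq}%
The norm is the operator norm, so the same bound holds with the two regions
interchanged. We may suppose that $R$ is large. The method, which combines
H\"ormander's $\db$ technique with a diamagnetic inequality and Agmon weights,
is adapted from Christ's work on Bergman kernels \cite{chr}; see also
\cite{dal}. Here the weight has to be fitted to the random set of good squares.

Let $\Gamma$ be the union of the good squares contained in $U$. Call a square
{\em safe} if it and its eight neighbours belong to $\Gamma$. A {\em chain} is
a sequence of distinct squares, each a neighbour of the last. Put
$l=\lfloor R/4L\rfloor$. Any chain from the origin to $\{|z|\geq2R\}$ contains
$l$ consecutive squares which lie, with their neighbours, in $U$. If at least
half of these are unsafe, then at least $l/18$ distinct squares among them and
their neighbours are bad. By (\ref{peierls}), the probability that this happens
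for some chain is at most $CR^28^l2^{9l}p^{l/18}$. We fix $p$, and with it $L$
and $\delta$, so that this is at most $Ce^{-cR}$. Since $\|\Pi\|\leq1$, we may
discard this event.

Assign to each square the least number of safe squares in a chain from the
origin to it. The numbers assigned to neighbouring squares differ by at most
$1$, and are equal unless one of the two is safe. Mollifying over radius $L/4$,
we obtain a smooth function $\tau\geq0$ and a number $M\geq cR$ such that
$$
|\nabla\tau|\leq C1_\Gamma,\qquad\tau=0\mbox{ on }\{|z|\leq R\},\qquad
\tau=3M\mbox{ on }\{|z|\geq2R\}.
$$
For a small constant $\epsilon>0$, to be chosen, define
$$
w=\epsilon\min\{(\tau-M)^+,M\},\qquad
\tilde w=w-\epsilon\,\dist(\tau,[M,2M]).
$$
Both gradients are bounded by $C\epsilon1_\Gamma$. We have $\tilde w\leq w$
everywhere, $\tilde w=w$ where $\nabla w\neq0$, and $\tilde w=w-\epsilon M$
outside $U$.

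Good squares supply a spectral gap. If $S$ is good and $h$ is a real function
with mean $h_0$ on $S$, then Poincar\'e's inequality, applied to $h$ and to
$h\Phi$, gives
$$
\delta|h_0|\leq\|h-h_0\|_{L^2(S)}+\|h\Phi-(h\Phi)_0\|_{L^2(S)}
\leq CL\big(\|\nabla h\|_{L^2(S)}+\|h\nabla\Phi\|_{L^2(S)}\big).
$$
As $|\nabla\Phi|\leq C|\phi'|$, summing over squares yields
\beq\label{gap}
\int_\Gamma h^2\,dm\leq C\int\big(|\nabla h|^2+|\phi'|^2h^2\big)\,dm.
\eeq
On $\C^\times$ put $\psi=\log|zP|^2$, so that $\psi_{z\bar z}=|\phi'|^2$. Let
${\cal D}=\db+\frac12\psi_{\bar z}$, whose formal adjoint in $L^2(m)$ is
${\cal D}^*=-\cd+\frac12\psi_z$. For $g\in C_c^\infty(\C^\times)$,
$$
\|{\cal D}^*g\|^2=\|{\cal D}g\|^2+\int|\phi'|^2|g|^2dm,\qquad
\db|g|^2=\bar g\,{\cal D}g-g\,\overline{{\cal D}^*g}.
$$
The second identity gives $|\nabla|g||\leq|{\cal D}g|+|{\cal D}^*g|$. So
(\ref{gap}) with $h=|g|$ shows that $\|1_\Gamma g\|\leq C\|{\cal D}^*g\|$. Since
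$|\cd\tilde w|\leq C\epsilon1_\Gamma$, for small $\epsilon$ we have also
$\|1_\Gamma g\|\leq C\|({\cal D}^*+\cd\tilde w)g\|$. By the Hahn-Banach theorem,
${\cal D}+\db\tilde w$ can be inverted, with a bound $C$ in $L^2(m)$, on data
supported in $\Gamma$. This operator is
$e^{-\psi/2-\tilde w}\,\db\,e^{\psi/2+\tilde w}$. Given a section $\alpha$ of
$E$ supported in $\Gamma$, represent it by a vector orthogonal to $P$, solve for
each component, and reduce modulo $P$. We obtain a section $u$ of $E$ over
$\C^\times$ with
\beq\label{horm}
\db u=\alpha,\qquad
\int|u|^2e^{-2\tilde w}\frac{dm}{|z|^2}\leq
C\int|\alpha|^2e^{-2\tilde w}\frac{dm}{|z|^2}.
\eeq

Now let $\sigma$ be supported in $\{|z|\leq R\}$ and $\xi=\Pi\sigma$. Apply
(\ref{horm}) to $\alpha=\db(e^{2w}\xi)=2(\db w)e^{2w}\xi$. Near $0$ and $\infty$
the section $u$ is holomorphic and square integrable, so these singularities are
removable and $\eta=e^{2w}\xi-u$ lies in $H^0(E)$. We may assume that
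$Ne^{-2\epsilon M}\leq1$, for otherwise the desired bound is trivial. Then
$$
e^{-2w}\mu\leq CR^2e^{-2\tilde w}|z|^{-2}m
$$
both on $U$ and off it. So (\ref{horm}) gives
$\|e^{-w}u\|\leq C\epsilon\|e^w\xi\|$, where norms are now taken in $L^2(\mu)$.
Fix $\epsilon$ so that $C\epsilon\leq\frac12$. As $\xi-\sigma$ is orthogonal to
$\eta$, and $w=0$ on the support of $\sigma$,
$$
\tfrac12\|e^w\xi\|^2\leq|\ip{\xi,\eta}|=|\ip{\sigma,\eta}|
\leq\tfrac32\|\sigma\|\,\|e^w\xi\|.
$$
Hence $\|1_{\{|z|\geq2R\}}\xi\|\leq3e^{-\epsilon M}\|\sigma\|$, which proves
(\ref{decay}).

\section{Stretching the domain}
\label{stretch}

Let $R\geq3$ be an integer. Call $\mu$ {\em admissible at scale $R$} if its
density is at most $\Lambda\min\{1,N|z|^{-2}\}$ everywhere and lies in
$[\frac12,2]$ on $D_{30R}$. This implies that $\mu(D_{10R})\leq N/2$ and
$R^2\leq N$. Let $F$ be an observable on $D_R$, and $G$ an observable on the
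annulus $A=\{10R<|z|<30R\}$. We will construct {\em a function $F^*$ of the
partons in $\{|z|<10R/3\}$, and a function $G^*$ of the partons in
$\{|z|>11R/3\}$, both bounded by $1$, such that
\beq\label{split}
|\E_\mu(FG)-\E_\mu(F^*G^*)|+|\E_\mu F-\E_\mu F^*|+|\E_\mu G-\E_\mu G^*|
\leq CN^Ce^{-cR}
\eeq
for every $\mu$ admissible at scale $R$. The function $F^*$ depends only on $F$
and $R$, and $G^*$ only on $G$ and $R$.} In particular, neither depends on $\mu$
or $d$.

Cut $S^2$ along the circles $|z|=3R+l$, for $l=1,\ldots,R$, and let $a(z)$ be
the number of cuts of radius less than $|z|$. For $t\geq0$ move each point $z$
to $e^{ta(z)}z$. This opens each cut into an empty neck, of length $t$ in the
coordinate $\log|z|$. Let $\mu_t$ and $a_t$ be the images of $\mu$ and $a$, and
let $\phi_t$ solve (\ref{interp}) for the displaced partons, so that $\phi_t$
has law $\PP_{\mu_t}$. Dilations preserve $|z|^{-2}m$, so
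$\mu_t\leq\Lambda N|z|^{-2}m$. Define $T_s:\h_d\ra\h_d$ by
$(T_s\phi)(z)=\phi(e^sz)$, and put
$$
G_t=G\circ T_{Rt},\qquad J(t)=\E_{\mu_t}(FG_t).
$$
We first show that $J$ is almost constant, and then identify its limit.

The flow $T_s$ is generated by the vector field $V=z\phi'(z)$, and
\beq\label{V}
\|V\|^2_{L^2(\mu_t)}\leq\Lambda N\int|\phi'|^2dm\leq CN^2.
\eeq
Let $\Omega^{(l)}$ be the contribution of $\{a=l\}$ to $\Omega_\mu$. Then
$\Omega_t:=\Omega_{\mu_t}=\sum_lT_{lt}^*\Omega^{(l)}$, and each term is closed.
So, with $\Pi_t$ the projection defined by $\mu_t$,
$$
\frac{\cd\Omega_t}{\cd t}=d\Big(\sum_ll\,\iota_VT_{lt}^*\Omega^{(l)}\Big)
=d(\iota_Y\Omega_t)={\cal L}_Y\Omega_t,\qquad Y=\Pi_t(a_tV).
$$
As in Moser's argument \cite{mos}, we integrate by parts to find
\beq\label{moser}
J'(t)=\E_{\mu_t}\big(F\,dG_t(RV-Y)-G_t\,dF(Y)\big).
\eeq
To justify this, note that the variation of $\rho(\chi)$ along $\xi$ is, up to
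sign, $\pi^{-1}\int d\chi\wedge\phi^*(\iota_\xi\omega)$. Hence any observable
$F$ on a set $U$ is locally Lipschitz on $\h_d$, with
\beq\label{dF}
|dF(\xi)|\leq C\sqrt N\,\|\xi\|_{L^2(U,m)}.
\eeq
Insert the function $\theta_j$ into the integral defining $J$, differentiate,
and apply Stokes' theorem. By (\ref{V}), $\|Y\|$ is bounded. So the term
containing $d\theta_j(Y)$ tends to zero uniformly in $t$, by (\ref{cutoff}), and
the other terms converge by (\ref{dF}) and dominated convergence. Thus $J$ is
absolutely continuous and (\ref{moser}) holds almost everywhere. It follows
that
\beq\label{Jprime}
|J'(t)|\leq C\sqrt N\;\E_{\mu_t}\Big(\|Y\|_{L^2(D_R,\mu_t)}
+\|RV-Y\|_{L^2(e^{Rt}A,\mu_t)}\Big).
\eeq

We estimate this in two ways. First, $a_tV$ vanishes on $D_{3R}$, and $\mu_t$,
whose density is at most $\Lambda$, is regular on $\{R<|z|<2R\}$ (with a larger
constant $\Lambda$). So (\ref{decay}) and (\ref{V}) bound the first term. For
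the second, $RV-Y=\Pi_t((R-a_t)V)$, and we rescale $z$ by $e^{-Rt}$. The
measure then agrees with $\mu$ outside $D_{4R}$, and has mass $O(R^2)$ inside,
so is regular on $\{5R<|z|<10R\}$. The section $(R-a_t)V$ is supported in
$\{|z|\leq4R\}$. So (\ref{decay}) applies with $5R$ in place of $R$. Therefore
\beq\label{short}
|J'(t)|\leq CN^Ce^{-cR}\qquad(t\geq0).
\eeq

Second, let $t\geq4N^3$ and $K=t/4N^2$. Write $P=\sum c_jz^j$ with
$c_j\in\C^n$. The norms of two nonzero terms are within a factor $e^K$ of each
other only for $\log|z|$ in an interval of length at most $2K$, and there are
fewer than $N^2$ pairs. So each neck contains an annulus $\{s<|z|<es\}$ on which
one term $c_jz^j$ exceeds each of the others by the factor $e^K$. On it
$$
|V|\leq|zP'-jP|/|P|\leq2d^2e^{-K}.
$$
For the $l$th neck let $\chi_l$ be a radial function which rises from $0$ to $1$
across this annulus, with $|\nabla\chi_l|\leq C/s$. By (\ref{frame}), the
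section
$$
u_l=\sum_{i,j}\Big(\frac1{\pi z}*\ip{(\db\chi_l)V,v_{ij}}\Big)v_{ij}
$$
satisfies $\db u_l=\db(\chi_lV)$ on $S^2$, and $\sup|u_l|\leq Cd^2e^{-K}$. Now
$\sum(\chi_lV-u_l)$ is holomorphic, and $\sum\chi_l=a_t$ almost everywhere for
$\mu_t$. Since $Y$ is the holomorphic section closest to $a_tV$, we have
$\|Y-a_tV\|\leq CN^Ce^{-K}$. As $a_t=0$ on $D_R$ and $a_t=R$ on $e^{Rt}A$,
(\ref{Jprime}) gives $|J'(t)|\leq CN^Ce^{-t/4N^2}$. Using this for $t\geq4N^3$,
and (\ref{short}) for smaller $t$, we conclude that
\beq\label{const}
|J(t)-\E_\mu(FG)|\leq CN^Ce^{-cR}\qquad\mbox{for all }t\geq0.
\eeq

It remains to let $t\ra\infty$. Suppose that the number of partons inside the
$l$th cut is congruent to $k$ modulo $n$. We claim that, almost surely,
$F(\phi_t)$ then has a limit which depends on these partons alone. Number the
partons so that $a_i=a(x_i)$ is nondecreasing, and let $H_i$ have equation
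$\sum_jh_{ij}P_j=0$, where the $h_{ij}$ are independent complex gaussians.
Adjoin an index $i=0$, with $x_0=z$, $a_0=0$ and indeterminates $h_{0j}$. By
Cramer's rule and Laplace expansion, $\phi_t=[P^t]$, where
\beq\label{laplace}
\sum_jh_{0j}P^t_j(z)=\sum_\gamma(-1)^{{\rm inv}(\gamma)}
\prod_{i=0}^Nh_{i\gamma(i)}
\prod_{\substack{i<i'\\ \gamma(i)=\gamma(i')}}
\big(e^{ta_{i'}}x_{i'}-e^{ta_i}x_i\big).
\eeq
Here $\gamma$ runs over the colourings $\{0,\ldots,N\}\ra\{0,\ldots,k\}$ which
use each colour $d+1$ times, and ${\rm inv}(\gamma)$ counts the pairs $i<i'$
with $\gamma(i)>\gamma(i')$. Let $I_j=\{i:a_i<j\}$. The degree in $e^t$ of the
term belonging to $\gamma$ is
$$
\sum_{j=1}^R\#\{\mbox{pairs of equal colour not contained in }I_j\}.
$$
This is greatest exactly when every $I_j$ is coloured as evenly as possible, as
it is by the cyclic colouring. Distinct colourings give distinct monomials in
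the $h_{ij}$, so the coefficient of the highest power of $e^t$ is almost surely
nonzero.

By assumption $|I_l|=nb$ for an integer $b$. So each leading colouring uses
every colour exactly $b$ times on $I_l$, and the remaining conditions constrain
its restrictions to $I_l$ and to the complement separately. The pairs with
$i\in I_l$ and $i'\notin I_l$ contribute a fixed sign and the fixed leading
factor $\prod_{i'\notin I_l}x_{i'}^b$. Hence the leading coefficient in
(\ref{laplace}) is a product of two factors. One is independent of $z$ and
$h_{0j}$. The other, the sum over colourings of $I_l$, has the form
$\sum_jh_{0j}P^*_j(z)$, where $P^*\neq0$ depends only on the partons inside the
cut. So, after multiplication by scalars, $P^t\ra P^*$. It follows that
$\phi_t\ra[P^*]$ off a finite set, and
$2\pi\rho_{\phi_t}\ra\Delta\log|P^*|$ weakly on $\C$. Thus $\phi_t$ is Cauchy
for $\dist_{D_R}$, and its limit in the completion is determined by $P^*$. This
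proves the claim.

Define $F^*$ to be this limit if the supposition holds for some $l\leq R/3$
(take the least), and $F^*=0$ otherwise. In the coordinate $e^{Rt}/z$ the
displaced partons lie at $e^{t(R-a_i)}/x_i$. So the same argument shows that if
the number of partons {\em outside} some cut is congruent to $k$, then
$G_t(\phi_t)$ has a limit which depends only on the partons outside that cut.
Define $G^*$ to be this limit if there is such a cut with $l\geq2R/3$, and
$G^*=0$ otherwise.

For the Poisson process, the numbers of points between successive cuts are
independent, and each takes every residue modulo $n$ with probability at least
$c$. For fixed $N$, both congruence conditions concern only the partons in
$D_{4R}$. So, by Poisson comparison, the probability that either of the required
cuts is missing is at most $Ce^{-cR}$. Letting $t\ra\infty$ in (\ref{const}),
and in its special cases $G=1$ and $F=1$, we obtain (\ref{split}).

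\section{The thermodynamic limit}
\label{limit}

We can now prove the theorem, beginning with the convergence of expectations.
Let $F$ be an observable on $D_R$, and let $e_R(F)$ be the mean of $F^*$ for the
marked Poisson process of intensity $m$. Since $F^*$ involves only the partons
in $D_{4R}$, (\ref{split}) and Le Cam's inequality give
$$
|\E_\mu F-e_R(F)|\leq C\big(N^Ce^{-cR}+|\mu-m|(D_{4R})+R^4/N\big).
$$
Apply this at scales $R$ and $R+1$ to the restriction of $m$ to a disc of area
$N$, with $N$ comparable to $e^{\epsilon R}$ for a small constant $\epsilon$. We
find that $|e_R(F)-e_{R+1}(F)|\leq Ce^{-cR}$. Hence $e_R(F)$ has a limit $e(F)$,
and for every $\mu$ admissible at scale $R$,
\beq\label{main}
|\E_\mu F-e(F)|\leq C\big(N^Ce^{-cR}+|\mu-m|(D_{4R})+R^4/N\big).
\eeq
The area measure $\mu$ defining $\PP_d$ has density at most
$\Lambda\min\{1,N|z|^{-2}\}$, for some $\Lambda$ independent of $d$, and its
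density is $1+O(|z|/\sqrt N)$. Taking $R=\lceil r+C\log N\rceil$ gives the bound
in (A), with $e(F)$ in place of $\E_\infty F$. (The bound is trivial unless
$R^3/\sqrt N$ is small, and then $\mu$ is admissible at scale $R$.)

To see that $e$ is given by a measure on $\X$ we must exclude collapse, by
showing that the sequence $\PP_d$ is tight. By the Arzel\`a-Ascoli theorem it is
enough that $\sup_{D_r}|\phi'|$ be bounded in probability for each $r\geq1$. The
reason is that a very small lump forces two partons together.

Fix $\epsilon>0$. By (\ref{peierls}) we may choose $L$ and $\delta$ afresh so
that, for large $d$, the square $S$ at the origin is bad with probability at
most $\epsilon$. Let $D$ be a disc containing the closures of $S$ and $D_{r+1}$.
By (\ref{rigid2}) there is $K_0$ such that $\PP_d(\rho(D)>K_0)\leq\epsilon$ for
large $d$. We consider only such $d$, and only those for which the density of
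$\mu$ is at least $\frac12$ on $D$. We claim that for each $s\in(0,1)$ there is
$K$ with the following property. If $S$ is good, $\rho(D)\leq K_0$ and
$\sup_{D_r}|\phi'|>K$, then with conditional probability at least $\frac12$ two
partons in $D_{r+1}$ lie within $2s$ of each other. The $x_i$ being independent,
the unconditional probability of such a pair is at most $Cr^2s^2$. So the claim
gives
$$
\PP_d\big(\sup\nolimits_{D_r}|\phi'|>K\big)\leq2\epsilon+Cr^2s^2,
$$
and tightness follows.

If the claim is false, there is a sequence of counterexamples $\phi_j$ which
converges on $D$, modulo bubbling, to a map $\phi_\infty$, with a bubble point
$z_*$ in $\overline{D_r}$. As $S$ is good, $\phi_\infty$ is not constant. Choose
$z'\in D$ which is not a bubble point, and a unit vector $e$, such that the
hyperplane $H=e^\perp$ contains $\phi_\infty(z')$ but not $\phi_\infty(z_*)$.
Then $\phi_j$ meets $H$ at points $\zeta_j\ra z_*$, as noted in section
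\ref{charge}, and at points $\zeta_j'\ra z'$, by Hurwitz's theorem. Let $f_j$ be
a unit vector representing $\phi_j(\zeta_j)$; we may suppose that $f_j\ra f$.
The section $v(e,f_j)$ along $\phi_j$ has a double zero at $\zeta_j$ and a zero
at $\zeta_j'$. So the sections
$$
\frac{(b_0+b_1z)\,v(e,f_j)}{(z-\zeta_j)^2(z-\zeta_j')},\qquad
(b_0,b_1)\in\C^2,
$$
form a two dimensional subspace of $H^0(E)$. Let $|b_0|^2+|b_1|^2=1$. Outside
$U=D(z_*,s)$ these sections are $O((1+|z|)^{-2})$ uniformly for large $j$, since
$\phi_j$ converges uniformly near $z'$. So their norms there are bounded. Their
norms on $U$ tend to infinity, uniformly in $(b_0,b_1)$, by Fatou's lemma.
Indeed $[f]\in H$ and $\phi_\infty(z_*)\notin H$, so $v(e,f)$ does not vanish at
$z_*$ along $\phi_\infty$, and every subsequential limit has a pole there.

Choose the basis in (\ref{dpp}) with $\xi_1,\xi_2$ in this subspace. Replacing
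them by $1_U\xi_1$ and $1_U\xi_2$ changes the normalized determinant by $o(1)$
in $L^2(\nu^N)$, by (\ref{andre}). The new determinant vanishes unless at least
two of the $x_i$ lie in $U$. So the conditional probability of this event tends
to $1$, a contradiction.

Thus $\PP_d$ is tight, and any subsequential limit gives each observable $F$ the
mean $e(F)$. The observables are continuous, span an algebra, and include a
countable family separating the points of $\X$, so their means determine a
probability measure. Hence $\PP_d$ converges to a measure $\PP_\infty$ with
$\E_\infty F=e(F)$. The definition of $e$ involves no metric, so (A) is proved.

We turn to (B). From here on $\mu$ is a multiple of Lebesgue measure on a disc,
so $\Lambda$ is an absolute constant. Each $\PP_\mu$ is $U(n)$ invariant, and
so is $\PP_\infty$. By (\ref{main}), the restriction of $m$ to a disc of area
$N$ gives the same limit $e$ whichever fixed point is taken as its centre. Hence
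$\PP_\infty$ is invariant under translations and rotations.

For the decay of correlations we may suppose that $s$ is large and that the
first disc is centred at $0$. Put $R=\lceil s/20\rceil$. Then $F$ is an
observable on $D_R$, $G$ is an observable on $A$, and $FG/2$ is an observable on
$D_{30R}$. The variables $F^*$ and $G^*$ are coupled by the constraint that
there are $N$ partons in all, so we make $N$ random. Take a marked Poisson
process of intensity $m$ on a centred disc of area $N_0=e^{\epsilon R}$, and let
${\cal C}$ be the event that its number $N$ of points is congruent to $k$ modulo
$n$. Given such an $N$, the points are the partons for the measure $\mu$ of
constant density $N/N_0$ on the disc. By Chebyshev's inequality,
$|N/N_0-1|\leq N_0^{-1/3}$ except with conditional probability $O(N_0^{-1/3})$.
For these $N$ apply (\ref{main}) at scale $30R$ and (\ref{split}) at scale $R$,
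and then average over $N$. If the constant $\epsilon$ is small enough, this
gives
$$
\E_\infty(FG)=\E(F^*G^*\,|\,{\cal C})+O(e^{-cR}),
$$
and the same for $F$ and $G$ separately. The number of points in
$\{10R/3<|z|<11R/3\}$ is independent of $(F^*,G^*)$, and is uniformly
distributed modulo $n$ up to an error $O(e^{-cR^2})$. So the conditioning on
${\cal C}$ may be dropped, with an error of that size. Without it, $F^*$ and
$G^*$ are independent. This proves (B).

Finally, let $d\ra\infty$ in (\ref{rigid2}). The variable $X(\chi_r)$ converges
in law to $X_\infty(\chi_r)$, where $X_\infty$ is the Poisson process of
intensity $m$. Passing to a subsequential limit of the joint laws, we obtain a
coupling of $X_\infty(\chi_r)$ with $\rho(\chi_r)$, the latter distributed
according to $\PP_\infty$, in which
\beq\label{couple}
\E|X_\infty(\chi_r)-n\rho(\chi_r)|\leq C_\chi\log r\qquad(r\geq2).
\eeq
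By translation invariance $\E_\infty\rho$ is a multiple of $m$, and letting
$r\ra\infty$ in (\ref{couple}) shows that it is $m/n$. The variable
$r^{-1}(X_\infty(\chi_r)-m(\chi_r))$ converges in law to a centred gaussian of
variance $m(\chi^2)$, so (C) follows from (\ref{couple}). This completes the
proof of the theorem.

\section{Higher genus}
\label{genus}

Baptista's formula gives the same pressure, in the limit of large $d$, on a
closed surface of any genus. Since $\PP_\infty$ does not remember the metric of
$S^2$, it is natural to expect that it is also the limit of the lump gas on
every such surface. We have not proved this. Genus zero was used throughout in
constructing sections with prescribed poles, and more seriously in section
\ref{stretch}. There we relied on the global dilation field, on solving $\db$ by
a Cauchy transform, and on the linearity of the equations (\ref{interp}). In
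higher genus the line bundle $\phi^*{\cal O}(1)$ is itself an unknown, and each
of these steps would need a substitute.

\end{document}
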